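\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
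\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{Minimax rate of learning infinite-range pair potentials\\ from a single Gibbs configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering the pair potential of a Gibbs point process from one configuration is a classical problem in spatial statistics and in the theory of liquids. The data contain no independent replicates, correlations need not decay, and particles outside the observation window act on those inside. We determine the minimax rate for potentials of infinite range. If the window has volume $V$ and the potential has smoothness $\beta>0$ and decays like $|x|^{-\alpha}$ for some $\alpha>d$, the rate in squared $L^2$ loss is $V^{-\frac{2\beta}{2\beta+d}}$. For radial potentials it is $V^{-\frac{2\beta}{2\beta+1}}$, provided that $\alpha\ge (3d-1)/2$ or that the whole system is observed. The results cover the Lennard-Jones gas at every temperature and activity, and they assume neither mixing, stationarity, nor uniqueness of the Gibbs state.

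The proof follows the taming method of Wang, Seroussi and Lu. We show that every Gibbs state contains a positive density of conditionally independent particles. They yield coercivity and a left tail bound for the smallest eigenvalue of the normal matrix. They also yield Lipschitz stability in Henderson's uniqueness theorem at every density.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider the nonparametric estimation of the \emph{pair potential} $\phi:\R^d\to(-\infty,\infty]$ of a Gibbs point process $X$ with conditional intensity
\begin{equation}\label{eq:model}
\lambda(x,X)=z\exp\Big(-\sum\nolimits_{y\in X}\phi(x-y)\Big).
\end{equation}
The data are the positions $X\cap W$ of the particles in one cube $W$ of volume $V$. The activity $z>0$ is unknown, and the inverse temperature is absorbed into $\phi$. No velocities or forces are recorded.

Model \eqref{eq:model} is the standard model for point patterns with interaction, and it describes a classical fluid in equilibrium. In statistics, the nonparametric estimation of $\phi$ goes back to Diggle, Gates and Stibbard \cite{DGS87}. In physics, its population version is the inverse Henderson problem \cite{Hen74}, on which structure-based coarse-graining rests. The most complete nonparametric theory we know of is due to Ba, Coeurjolly and Cuevas-Pacheco \cite{BCC23}, who prove consistency and asymptotic normality of a series estimator for stationary processes of finite range. Potentials of infinite range, such as the Lennard-Jones potential, have been treated in parametric families \cite{CL17,DL17}. To our knowledge, the minimax rate has remained open, and no nonparametric rate is available for infinite range.

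This study determines the rate. Our starting point is the work of Wang, Seroussi and Lu \cite{WSL} on regression for interaction kernels from independent labeled samples. They derive coercivity of the normal operator from conditional independence. They then show that the classical bias-variance tradeoff survives nonlocal dependence, as long as the left tail probability of the smallest eigenvalue of the normal matrix is negligible. We carry this idea over to a single unlabeled and strongly dependent sample.

\subsection{Main results}
Informally, Theorems \ref{thm:upper} and \ref{thm:lower} state that
\[
\inf_{\widehat\phi}\ \sup_{\phi,\,z,\,\P}\ \E\big[\|\widehat\phi-\phi\|_{L^2}^2\big]\ \asymp\ V^{-\frac{2\beta}{2\beta+d}}\qquad\text{as }V\to\infty ,
\]
for all $d\ge1$, $\beta>0$ and $\alpha>d$. Here $\phi$ ranges over a H\"older class of order $\beta$ with decay $|x|^{-\alpha}$, and $\P$ ranges over all Gibbs states of $(\phi,z)$ that obey Ruelle's bound. The condition $\alpha>d$ is the integrability threshold for the tail. The potential may have an unknown singular core $\{|x|\le r_0\}$, in which case the loss is taken outside the core. The upper bound is attained by a convex program, with no logarithmic loss.

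For radial potentials the rate improves to $V^{-\frac{2\beta}{2\beta+1}}$. We prove this for all $\alpha>d$ when the system is confined to $W$. For a window in an infinite system we need $\alpha\ge d+\frac{(d-1)\beta}{2\beta+1}$. In three dimensions this holds for every $\beta$ once $\alpha\ge4$.

We also show that the inverse problem in the large volume limit is well-posed. By Theorem \ref{thm:henderson}, if two potentials of Lennard-Jones type have the same core, and if two stationary Gibbs states for them have the same density, then
\[
\|\phi_1-\phi_0\|_{L^2}\le C\,\|\rho^{(2)}_1-\rho^{(2)}_0\|_{L^2},
\]
where $\rho_i^{(2)}$ are the two-point correlation functions. The density need not be small.

\subsection{Main difficulties and technical innovations}
The first difficulty is the \emph{absence of independence}. Mixing can fail at a phase transition, and for most continuum models it is unknown outside the dilute regime. For finite range one can condition on corridors that separate the window into independent blocks, but for infinite range no corridor does so. We instead superpose dummy points on $X$ and apply a random-cluster expansion to the labels ``real'' and ``dummy''. This produces a positive density of \emph{free particles}, whose labels are exactly independent fair coins given everything else (Lemma \ref{lem:free}). As in \cite{WSL}, the conditional normal operator is then a multiplication operator plus a nonnegative operator.

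The second difficulty is that the \emph{normal operator has no useful upper bound}. Density fluctuations may be large on all scales, so the variance of $\sum_y\psi(x-y)$ is not controlled by $\|\psi\|_{L^2}^2$. We therefore never compare the normal matrix with its mean. For the left tail we use a lower bound that is insensitive to the conditional mean. For the variance we normalize the score by the random normal matrix itself, and we bound the result by adding one particle at a time (Lemma \ref{lem:variance}).

The third difficulty is the \emph{unobserved exterior}. Its field in the middle of $W$ has size $V^{-(\alpha-d)/d}$, which exceeds the target accuracy when $\alpha$ is close to $d$. We absorb it into a slowly varying activity that is estimated jointly with $\phi$.

\subsection{Summary of the method}
Let $n$ be the dimension of the hypothesis space, and let $d_*=d$ for general potentials and $d_*=1$ for radial ones. The squared error has four parts.
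\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item \emph{Bias:} of order $n^{-2\beta/d_*}$, on a mesh that becomes coarser at long range.
\item \emph{Nonlocal bias:} the error in the conditional intensity, including the exterior field. It has the same order.
\item \emph{Variance:} of order $n/V$ when the smallest eigenvalue exceeds a fixed constant.
\item \emph{Left tail probability:} of order at most $1/V$, hence negligible in the tradeoff.
\end{itemize}

\subsection{Related work}
\paragraph{Inference for Gibbs point processes.}
Our estimator is a weighted and constrained form of Besag's pseudo-likelihood \cite{Bes77,JM91}. Combining it with a basis expansion of $\phi$ is the approach of \cite{BCC23}. That the pseudo-likelihood score can be controlled without mixing goes back to Jensen and K\"unsch \cite{JK94}; see \cite{BMP08} for its moments. For infinite range, parametric consistency is proved in \cite{CL17,DL17}, and \cite{CL17} obtains asymptotic normality when the decay exponent exceeds $2d$.

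\paragraph{Ising models from one sample.}
Chatterjee \cite{Cha07} estimates an inverse temperature from one spin configuration. Dagan, Daskalakis, Dikkala and Kandiros \cite{DDDK21} treat general families of interaction matrices by conditioning down to a weakly dependent model. Lemma \ref{lem:free} is in the same spirit. Its ingredients are the dummy points of \cite{BCRW14} and the Edwards--Sokal coupling \cite{ES88}.

\paragraph{The inverse Henderson problem.}
Uniqueness in infinite volume was proved by Frommer, Hanke and Jansen \cite{FHJ19}. Frommer and Hanke \cite{FH22} show that the pressure is strictly convex in the potential, and in the gas phase they identify the Hessian of the relative entropy as a positive semidefinite form on $L^2$. Proposition \ref{prop:coercive} gives strong convexity in $L^2$ at every activity. Its classical precursors are Ginibre's bound on the variance of the particle number \cite{Gin67} and strong convexity on the lattice \cite{DN74}.

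\paragraph{Learning interaction kernels.}
The regression in \cite{WSL} uses independent copies of a finite system together with noisy forces. Wei and Lu \cite{WL26} work with unlabeled snapshots of evolving systems. Here there is one equilibrium snapshot, and the number of particles grows.

\subsection*{Notation}
We write $W=[-\ell/2,\ell/2]^d$, $V=\ell^d$, $W_0=[-\ell/4,\ell/4]^d$ and $\jb{x}=1+|x|$. The norm $\|\cdot\|$ is that of $L^2(\{|x|>r_0\})$. The cardinality of a configuration $Y$ is $|Y|$, and $Y\cup x$ and $Y\setminus x$ denote the addition and removal of a point. Positive constants $c,C$ depend only on $(d,\alpha,\beta,r_0,L,\xi)$ and may change between occurrences. We always assume that $V$ exceeds such a constant.

Section \ref{sec:setting} constructs the free particles and treats the large volume limit. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower rates. Two longer proofs are in the Appendix.

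\section{Settings and inverse problem in the large volume limit}\label{sec:setting}

\subsection{Assumptions and function classes}
Fix $\alpha>d$, $\beta>0$, $r_0\ge0$, $L>0$ and $\xi\ge e^L$. The particles live in $\Lambda$, which is either $\R^d$ or $W$. For a finite configuration $Y$, let $H_\phi(Y)=\sum_{\{x,y\}\subset Y}\phi(x-y)$.

\begin{assumption}[Gibbs state]\label{ass:gibbs}
The potential $\phi$ is even and measurable, $|\log z|\le L$, and $X$ is a simple point process on $\Lambda$ with law $\P$. Moreover:
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item\label{A1} \emph{Stability.} $H_\phi(Y)\ge-L|Y|$ for all finite $Y$.
\item\label{A2} \emph{Equilibrium.} For each bounded Borel set $B\subset\Lambda$, the law of $X\cap B$ given $X\setminus B$ has a density with respect to the unit Poisson process on $B$ that is proportional to
\[
Y\mapsto z^{|Y|}\exp\Big(-H_\phi(Y)-\sum\nolimits_{x\in Y,\ y\in X\setminus B}\phi(x-y)\Big).
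\]
\item\label{A3} \emph{Ruelle's bound.} The correlation functions satisfy $\rho^{(k)}\le\xi^k$ for all $k\ge1$.
\end{enumerate}
\end{assumption}

None of these is a smallness condition. If $\phi\ge0$, then \ref{A3} follows from $\lambda\le z$. For superstable and regular potentials it holds, with a suitable $\xi$, for all tempered Gibbs states at any activity \cite{Rue70}. Condition \ref{A2} implies the Georgii--Nguyen--Zessin equation \cite{NZ79}: for measurable $F\ge0$,
\begin{equation}\label{eq:gnz}
\E\sum_{x\in X\cap W}F(x,X\setminus x)=\E\int_WF(x,X)\lambda(x,X)\,dx .
\end{equation}

\begin{definition}[Weighted H\"older class]
A potential belongs to $\calC^\beta_\alpha(L)$ if, for each $|x|>r_0$,
\begin{equation}\label{eq:decay}
|\phi(x)|\le L\jb{x}^{-\alpha},
\end{equation}
and there is a polynomial $p_x$ of degree less than $\beta$ such that
\begin{equation}\label{eq:taylor}
|\phi(y)-p_x(y)|\le L\jb{x}^{-\alpha-\beta}|y-x|^\beta\qquad\text{for }|y|>r_0,\ |y-x|\le\jb{x}/2 .
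\end{equation}
The model $\calM_d$ consists of all $(\phi,z,\P)$ that satisfy Assumption \ref{ass:gibbs} with $\phi\in\calC^\beta_\alpha(L)$. The model $\calM_1$ is its subset with radial $\phi$. We write $\calM_{d_*}$ for either one.
\end{definition}

For bounded potentials one may take $r_0=0$. In $\R^3$, every positive multiple of $|x|^{-12}-|x|^{-6}$ is covered, with $\alpha=6$, any $\beta$, any $r_0>0$, and large enough $L$ and $\xi$.

Throughout we use the envelope, interaction operator and exterior field
\[
w(x)=\jb{x}^{-(\alpha+d)/2},\qquad R_\psi(x,Y)=\sum_{y\in Y\cap W}\psi(x-y),\qquad U(x)=\sum_{y\in X\setminus W}\phi(x-y).
\]
The envelope is integrable and $w*w\le Cw$. Outside the core $|\phi|\le Lw$. Since \ref{A1} gives $\phi\ge-2L$, we have $\phi\ge-Cw$ everywhere.

For a constant $C_1$, let $\calG$ be the set of configurations $X$ with
\begin{equation}\label{eq:good}
\eta(X):=\sum_{y\in X\setminus W}\jb{y}^{-\alpha}\le C_1\ell^{d-\alpha},\qquad |X\cap W|\le C_1V,\qquad \max_\Delta|X\cap W\cap\Delta|\le\log V,
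\end{equation}
where $\Delta$ runs over the cubes of the unit lattice. The set $\calG$ is closed under removal of points. Let $\calG'\subset\calG$ be the set of $X$ such that $X\cup x\in\calG$ for every $x\in W$. For $x\in W_0$ and $y\notin W$ we have $\jb{x-y}\ge c\jb{y}$. Hence the first condition in \eqref{eq:good} implies $\sup_{W_0}|U|\le C\ell^{d-\alpha}\le1/2$.

\begin{lemma}[Typical configurations and voids]\label{lem:void}
\textup{(i)} Under \ref{A3}, one can choose $C_1$ so that $\P(X\notin\calG')\le C/V$.

\textup{(ii)} Assume \ref{A1}, \ref{A2} and \eqref{eq:decay}, and let $B\subset W_0$ have volume at most $K$. On the event that $\sup_{B}R_w(\cdot,X\setminus B)\le K$ and $\sup_B|U|\le1$, we have $\P(X\cap B=\emptyset\mid X\setminus B)\ge c_K>0$.
\end{lemma}
\begin{proof}
By \ref{A3}, $\E\exp(\sum_{y\in X}q(y))\le\exp(\xi\int(e^q-1))$ for $q\ge0$. Thus $\E\exp(\ell^\alpha\eta)$ and $\E\exp(|X\cap W|)$ are at most $e^{CV}$. Also, a unit cube contains $m$ or more points with probability at most $\xi^m/m!$. Markov's inequality and a union bound with $m=\lfloor\log V\rfloor$ give (i).

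In (ii), the energy of $k$ points in $B$, including their interaction with $X\setminus B$, is at least $-k(L+CK+1)$. The reciprocal of the void probability is therefore at most $\exp(zKe^{L+CK+1})$.
\end{proof}

\subsection{Conditionally independent particles}
Let $\Gamma$ be a unit Poisson process of dummy points on $W_0$, independent of $X$, and put $Z=X\cup\Gamma$. The dummy points appear only in the proofs. Set $r_1=r_0$ if $r_0>0$, and $r_1=1$ otherwise. A point of $Z\cap W_0$ is \emph{isolated} if all other points of $Z$ are at distance greater than $r_1$ from it. A \emph{bond} is a set of one or two isolated points. To each bond we attach a number,
\[
K_{\{y\}}=L+|U(y)|+LR_w(y,Z\setminus y),\qquad K_{\{y,y'\}}=Lw(y-y').
\]

\begin{lemma}[Free particles]\label{lem:free}
Assume \ref{A2} and \eqref{eq:decay}. On an extended probability space, the bonds can be declared open or closed so that the following holds. Let $J$ be the set of isolated points that lie in no open bond.
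\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item Given $(X,\Gamma)$, the bonds are independent, and a bond $\gamma$ is closed with probability at least $e^{-2K_\gamma}$.
\item There is a $\sigma$-algebra $\calF$ such that $Z$, $J$ and $X\setminus J$ are $\calF$-measurable and, given $\calF$, the labels $\sigma_y=\one_{\{y\in X\}}$, $y\in J$, are independent and uniform on $\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the union of two independent unit Poisson processes, the labels that tell them apart are independent fair coins. So, given $Z$, the labels $(\sigma_y)_{y\in Z\cap W_0}$ have probability proportional to the density in \ref{A2} for $B=W_0$, evaluated at $\{y:\sigma_y=1\}$.

Condition also on the labels of the points that are not isolated. The remaining labels have probability proportional to $\prod_\gamma F_\gamma(\sigma)$, where
\[
F_{\{y\}}=e^{-h_y\sigma_y},\qquad F_{\{y,y'\}}=e^{-\phi(y-y')\sigma_y\sigma_{y'}}.
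\]
Here $h_y$ is $-\log z+U(y)$ plus the interaction of $y$ with the points of $X\cap W$ that are not isolated. All distances involved exceed $r_0$, so $|\log F_\gamma|\le K_\gamma$. We can thus write $F_\gamma=e^{-K_\gamma}(1+G_\gamma)$ with $0\le G_\gamma\le e^{2K_\gamma}-1$.

Open each bond independently with probability $G_\gamma/(1+G_\gamma)$. This gives (i). The joint probability of the labels and the set $O$ of open bonds is now proportional to $\prod_{\gamma\in O}G_\gamma(\sigma)$, which does not involve the labels in $J$. Hence (ii) holds with $\calF$ generated by $Z$, $O$ and the labels outside $J$.
\end{proof}

By (i), every set $Y$ of isolated points satisfies
\begin{equation}\label{eq:pfree}
\P(Y\subset J\mid X,\Gamma)\ge\prod_{y\in Y}\exp\big(-2L-2|U(y)|-4LR_w(y,Z\setminus y)\big).
\end{equation}

\subsection{Inverse problem in the large volume limit}
We first apply the free particles to the population problem. The results of this subsection use no smoothness.

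\begin{proposition}[Coercivity]\label{prop:coercive}
Let $\Lambda=W$ and $r_0>0$, and assume $|\log z|\le L$, \ref{A1}, \ref{A2} and \eqref{eq:decay}. For every $s\in\R$ and every bounded even $\psi$ that vanishes on the core,
\[
\Var\big(H_\psi(X)+s|X|\big)\ge cV\int_{|v|\le\ell/8}\psi(v)^2\,dv .
\]
\end{proposition}
\begin{proof}
Given $\calF$, the variable is a multilinear polynomial of degree two in the fair coins $(\sigma_y)_{y\in J}$, with quadratic coefficients $\psi(y-y')$. Its conditional variance is therefore at least $\frac1{16}\sum_{\{y,y'\}\subset J}\psi(y-y')^2$. Keep only pairs of dummy points and apply Mecke's formula to $\Gamma$. This gives
\[
\Var\big(H_\psi(X)+s|X|\big)\ge\frac1{32}\int_{r_0<|v|\le\ell/8}\psi(v)^2\int_{[-\ell/16,\ell/16]^d}\pi(y,v)\,dy\,dv,
\]
where $\pi(y,v)$ is the probability that $y$ and $y+v$ both belong to $J$ once they are added to $\Gamma$.

Let $B$ be the union of the closed balls of radius $r_0$ around these two points, and put $m(y,v)=\sup_BR_w(\cdot,Z\setminus B)$. Both points are isolated if $Z\cap B=\emptyset$. By \eqref{eq:pfree} and Lemma \ref{lem:void}(ii), $\pi(y,v)\ge c_K\P(m(y,v)\le K)$ for all large $K$.

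Stability gives $\E e^{|X|}\le\exp(ze^{1+L}V)$, so $\E|Z|\le CV$ and $\int\E\,m(y,v)\,dy\le CV$. For a large constant $K$, Markov's inequality yields $\int\pi(y,v)\,dy\ge cV$, uniformly in $v$.
\end{proof}

Say that an even potential is of \emph{Lennard-Jones type} if it satisfies \ref{A1} and \eqref{eq:decay}, is bounded outside every neighborhood of the origin, and exceeds a positive multiple of $|x|^{-d}$ near the origin. Let $\Xi_W(\phi,z)$ be the grand canonical partition function in $W$. We use the following consequence of the Gibbs variational principle \cite{Geo95,FHJ19}. For such potentials, the pressure $p(\phi,z)=\lim V^{-1}\log\Xi_W(\phi,z)$ exists. If a stationary tempered Gibbs state of $(\phi,z)$ has density $\rho$ and two-point function $\rho^{(2)}(x-y)$, then
\begin{equation}\label{eq:tangent}
p(\phi',z')-p(\phi,z)\ge\rho\log\frac{z'}{z}-\frac12\int(\phi'-\phi)\,\rho^{(2)}
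\end{equation}
for all $z'>0$ and all $\phi'$ of Lennard-Jones type with $\phi'-\phi$ bounded.

\begin{theorem}[Stability in Henderson's theorem]\label{thm:henderson}
Let $r_0>0$, let $\phi_0,\phi_1$ be of Lennard-Jones type and equal on the core, and let $|\log z_i|\le L$. Any stationary tempered Gibbs states of $(\phi_0,z_0)$ and $(\phi_1,z_1)$ satisfy
\[
c\,\|\phi_1-\phi_0\|^2\le(\rho_1-\rho_0)\log\frac{z_1}{z_0}-\frac12\int(\phi_1-\phi_0)\big(\rho^{(2)}_1-\rho^{(2)}_0\big).
\]
In particular, $\|\phi_1-\phi_0\|\le C\|\rho^{(2)}_1-\rho^{(2)}_0\|$ when $\rho_0=\rho_1$.
\end{theorem}
\begin{proof}
Put $\psi=\phi_1-\phi_0$, $\phi_t=\phi_0+t\psi$ and $z_t=z_0^{1-t}z_1^t$. Conditions \ref{A1} and \eqref{eq:decay} hold for all $t\in[0,1]$. The second derivative of $\log\Xi_W(\phi_t,z_t)$ is the variance of $H_\psi(X)-|X|\log(z_1/z_0)$ in the finite-volume state. Apply Proposition \ref{prop:coercive} and let $V\to\infty$. With $p(t)=p(\phi_t,z_t)$, we find that $p(t)-\frac c2t^2\|\psi\|^2$ is convex. Hence $p'(1-)-p'(0+)\ge c\|\psi\|^2$.

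Let $s_i=\rho_i\log(z_1/z_0)-\frac12\int\psi\rho_i^{(2)}$. By \eqref{eq:tangent}, $p'(0+)\ge s_0$ and $p'(1-)\le s_1$. Thus $s_1-s_0\ge c\|\psi\|^2$. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Upper minimax rate}\label{sec:upper}
In this section $(\phi,z,\P)\in\calM_{d_*}$. We set
\[
h=V^{-\frac1{2\beta+d_*}},\qquad n=h^{-d_*},\qquad \eps=h^\beta,\qquad\text{so that }\ \eps^2=n/V .
\]

\subsection{A tamed pseudo-likelihood estimator}
Let $\kappa=(\alpha-d)/(2\beta)$. Split the set $\{r_0<|x|\le\sqrt d\,\ell\}$ into the shells $2^j\le\jb{x}<2^{j+1}$, $j\ge0$. Up to a null set, split the $j$th shell into at most $C(1+h^{-1}2^{-j\kappa})^{d_*}$ cells of positive volume and of size at most $2^j\min(1/2,h2^{j\kappa})$. For general potentials, size means diameter. For radial potentials, the cells are annuli and size means width.

The hypothesis space $\calH_n$ consists of the functions that vanish off these cells and are polynomials of degree less than $\beta$ on each cell. In the radial case they are polynomials in $|x|$. The space $\calA_n$ consists of the functions on $W_0$ that are polynomials of degree less than $\beta$ on each of $\lceil n^{1/d}\rceil^d$ congruent subcubes. There are $O(\log V)$ shells, so $\Theta=\calA_n\times\calH_n$ has dimension at most $Cn$.

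For $\theta=(a,\psi)\in\Theta$ and $x\in W_0$, put
\[
u_\theta(x,X)=a(x)+R_\psi(x,X),
\]
which is our model for $-\log\lambda(x,X)$. With $L_1=L+1$, define the weights
\begin{equation}\label{eq:weights}
\begin{aligned}
\chi(x,X)&=\prod\nolimits_{y\in X\cap W}f(x-y),&\qquad f&=\one_{\{|\cdot|>r_0\}}\,e^{-4L_1w},\\
\omega(x,X)&=\prod\nolimits_{y\in X\cap W}g(x-y),& g&=\one_{\{|\cdot|>r_0\}}\,e^{-5L_1w}.
\end{aligned}
\end{equation}
They discard the locations inside a core and damp the crowded ones.

\begin{definition}[Tamed pseudo-likelihood estimator]\label{def:est}
Let $\calK=\{(a,\psi)\in\Theta:|a|\le L_1,\ |\psi|\le L_1w\}$. The estimator $\widehat\theta=(\widehat a,\widehat\phi)$ is a measurable minimizer over $\calK$ of the convex function
\[
\calE(\theta)=\sum_{x\in X\cap W_0}(\chi u_\theta)(x,X\setminus x)+\int_{W_0}(\chi e^{-u_\theta})(x,X)\,dx .
\]
\end{definition}

The estimator in \cite{WSL} is tamed by setting it to zero when the smallest eigenvalue is below a threshold. Here the envelope constraint does the same job: it keeps the loss bounded on that event.

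We now introduce the analogs of the normal matrix and the normal vector. Define the quadratic forms
\begin{gather*}
Q_X(\theta)=\int_{W_0}(\omega u_\theta^2)(x,X)\,dx,\qquad \|\theta\|_\Theta^2=\frac1V\int_{W_0}a^2+\int\frac{\psi^2}{w},\\
A_X(\theta)=Q_X(\theta)+n\|\theta\|_\Theta^2+V\|\psi\|^2 .
\end{gather*}
Note that $\|\psi\|\le\|\theta\|_\Theta$, and that $\|\theta\|_\Theta\le C$ on $\calK$. After eliminating $a$, the regularized normal matrix has smallest eigenvalue
\[
\lambda_{\min}=V^{-1}\min\big\{Q_X(\theta)+n\|\theta\|_\Theta^2:\ \theta\in\Theta,\ \|\psi\|=1\big\}.
\]
The innovation of a function $F(x,X)$ and the score $\bfb_X$ are
\[
I(F)=\sum_{x\in X\cap W_0}F(x,X\setminus x)-\int_{W_0}(F\lambda)(x,X)\,dx,\qquad \bfb_X(\theta)=I(\chi u_\theta).
\]
For a linear functional $\bfb$ on $\Theta$, let $\|\bfb\|_X=\sup\{\bfb(\theta):A_X(\theta)\le1\}$.

The exponents in \eqref{eq:weights} are chosen for the following reason. If the first condition in \eqref{eq:good} holds, then $\lambda\le Ce^{L_1R_w}$ at the points of $W_0$ where $\chi>0$. Consequently, on $W_0$,
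\begin{equation}\label{eq:damp}
\chi\lambda+\chi\,(1+R_w)\,e^{L_1R_w}\le C\sqrt\omega\le C .
\end{equation}

\subsection{Upper minimax rate and bias-variance tradeoff}

\begin{theorem}[Upper minimax rate]\label{thm:upper}
Let $\alpha>d$ and $\beta>0$. Suppose that
\begin{equation}\label{eq:cond}
d_*=d,\qquad\text{or}\qquad\Lambda=W,\qquad\text{or}\qquad\alpha\ge d+\frac{(d-1)\beta}{2\beta+1}.
\end{equation}
Then the estimator of Definition \ref{def:est} satisfies
\[
\sup_{(\phi,z,\P)\in\calM_{d_*}}\E\big[\|\widehat\phi-\phi\|^2\big]\le C\,V^{-\frac{2\beta}{2\beta+d_*}} .
\]
\end{theorem}

The theorem follows from three lemmas. The first is proved at the end of this subsection, the second in Appendix \ref{app:variance}, and the third in Section \ref{sec:lefttail}.

\begin{lemma}[Bound for bias]\label{lem:bias}
Assume \eqref{eq:cond}. For each $X\in\calG$ there is $\theta_n=(a_n,\phi_n)\in\calK$ such that $\|\phi_n-\phi\|\le C\eps$ and $\chi\,|\lambda-e^{-u_{\theta_n}}|\le C\eps\sqrt\omega$ almost everywhere on $W_0$.
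\end{lemma}

\begin{lemma}[Bound for variance]\label{lem:variance}
We have $\E\big[\|\bfb_X\|_X^2\,\one_{\calG}\big]\le Cn$.
\end{lemma}

\begin{lemma}[Left tail probability]\label{lem:lefttail}
There is a constant $c_*>0$ with $\P(\lambda_{\min}\le c_*,\ X\in\calG)\le e^{-n}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $X\in\calG$ and $\lambda_{\min}>c_*$. Put $\theta=\widehat\theta-\theta_n$ and $u=u_\theta$. Since $\theta_n\in\calK$,
\[
0\ge\calE(\widehat\theta)-\calE(\theta_n)=\underbrace{\bfb_X(\theta)}_{\text{variance}}+\underbrace{\int_{W_0}\chi\,(\lambda-e^{-u_{\theta_n}})\,u}_{\text{nonlocal bias}}+\int_{W_0}\chi\, e^{-u_{\theta_n}}(e^{-u}-1+u).
\]
Both $u_{\widehat\theta}$ and $u_{\theta_n}$ are at most $L_1(1+R_w)$, and $\chi e^{-L_1R_w}=\omega$. By Taylor's formula, the last integral is at least $\frac12e^{-L_1}Q_X(\theta)$. By Lemma \ref{lem:bias}, the nonlocal bias is at most $C\eps\sqrt{VQ_X(\theta)}=C\sqrt{nQ_X(\theta)}$ in absolute value. Therefore
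\[
Q_X(\theta)\le C\big(\|\bfb_X\|_X+\sqrt n\big)A_X(\theta)^{1/2}.
\]
On the other hand, $\lambda_{\min}>c_*$ and $\|\theta\|_\Theta\le C$ give $A_X(\theta)\le C(Q_X(\theta)+n)$. Together these bounds imply
\[
V\|\widehat\phi-\phi_n\|^2\le A_X(\theta)\le C\big(\|\bfb_X\|_X^2+n\big).
\]
For every $X$ we also have $\|\widehat\phi-\phi\|\le 2L_1\|w\|\le C$. Using Lemmas \ref{lem:void}(i), \ref{lem:variance} and \ref{lem:lefttail}, we conclude that
\[
\E\|\widehat\phi-\phi\|^2\le C\eps^2+C\frac nV+C\Big(e^{-n}+\frac1V\Big)\le C\eps^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
On each cell, let $\phi_n$ be the polynomial $p_x$ at some point $x$ of the cell. In the radial case, use the restriction of $p_x$ to the ray through $x$. By \eqref{eq:taylor}, on the $j$th shell,
\[
|\phi_n-\phi|\le L2^{-j(\alpha+\beta)}(h2^{j(1+\kappa)})^\beta\le C\eps w .
\]
Since $\int_{|x|>\sqrt d\ell}\phi^2\le C\ell^{d-2\alpha}\le C/V$, we get $\|\phi_n-\phi\|\le C\eps$.

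Next, on each subcube of $W_0$, apply \eqref{eq:taylor} to each term $\phi(\cdot-y)$ of $U$. The subcubes have diameter at most $C\ell n^{-1/d}$, and $\jb{x-y}\ge c\jb{y}\ge c\ell$. Summing the polynomials gives $a_n\in\calA_n$ with
\begin{equation}\label{eq:exterior}
\sup_{W_0}|a_n+\log z-U|\le C\eta(X)\,n^{-\beta/d}\le C\ell^{d-\alpha}n^{-\beta/d}.
\end{equation}
If $\Lambda=W$, then $\eta=0$. If $d_*=d$, then $n^{-\beta/d}=\eps$. If $d_*=1$, the third condition in \eqref{eq:cond} is equivalent to $\ell^{d-\alpha}n^{-\beta/d}\le\eps$. In each case the left side of \eqref{eq:exterior} is at most $C\eps$. In particular, $\theta_n\in\calK$.

Where $\chi>0$, we have $-\log\lambda=-\log z+U+R_\phi$. This function and $u_{\theta_n}$ are bounded in absolute value by $L_1(1+R_w)$, and they differ by at most $C\eps(1+R_w)$. The mean value theorem and \eqref{eq:damp} finish the proof.
\end{proof}

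\begin{remark}[Scope]
Condition \eqref{eq:cond} enters only through \eqref{eq:exterior}. We have not determined the rate for radial potentials on $\Lambda=\R^d$ when it fails. In that range our bounds place the rate between $V^{-\frac{2\beta}{2\beta+1}}$ and $V^{-\frac{2\beta}{2\beta+d}}$. The estimator uses $(\alpha,\beta,r_0,L)$, and we do not address adaptation.
\end{remark}

\subsection{Left tail probability of the smallest eigenvalue}\label{sec:lefttail}
The extent to which the free particles explore a displacement $v$ is measured by
\[
T(v)=\sum_{y\in J}\omega(y+v,Z)\,\one_{W_0}(y+v).
\]
This quantity is $\calF$-measurable. The next lemma, proved in Appendix \ref{app:explore}, shows that all displacements up to order $\ell$ are explored.

\begin{lemma}[Exploration]\label{lem:explore}
There is a constant $c_1>0$ such that, for $r_0<|v|\le\ell/8$,
\[
\P\big(T(v)<c_1V,\ X\in\calG\big)\le Ce^{-cV}.
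\]
\end{lemma}

We also use Talagrand's inequality \cite{Tal96}. If $F$ is convex and $D$-Lipschitz on $\R^m$, and $\sigma$ has independent coordinates in $[0,1]$, then $F(\sigma)$ deviates from its median by $t$ or more with probability at most $4e^{-t^2/(4D^2)}$.

\begin{proof}[Proof of Lemma \ref{lem:lefttail}]
If $\|\theta\|_\Theta>1/\eps$, then $n\|\theta\|_\Theta^2>V$. It therefore suffices to bound $Q_X$ from below on
\[
\Theta_1=\{\theta\in\Theta:\|\psi\|=1,\ \|\theta\|_\Theta\le1/\eps\}.
\]
In the first three steps, $\theta\in\Theta_1$ is fixed.

\textbf{Step 1: conditional coercivity.} Since $X\subset Z$, we have $\omega(x,X)\ge\omega(x,Z)$. Hence $Q_X(\theta)\ge F(\sigma)^2$, where
\[
F(\sigma)^2=\int_{W_0}\omega(x,Z)\Big(u_\theta(x,X\setminus J)+\sum_{y\in J}\sigma_y\psi(x-y)\Big)^2dx .
\]
By Lemma \ref{lem:free}(ii),
\begin{equation}\label{eq:split}
\E[F^2\mid\calF]=\frac14\int T(v)\psi(v)^2\,dv+\int_{W_0}\omega(x,Z)\,\E[u_\theta(x,X)\mid\calF]^2\,dx .
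\end{equation}
The second term may be very large, but it is nonnegative, and we drop it.

\textbf{Step 2: the first term is of order $V$.} We have
\[
\int_{|v|>\ell/8}\psi^2\le C\ell^{-(\alpha+d)/2}\eps^{-2}\le C\ell^{-(\alpha-d)/2}\le\tfrac12 .
\]
So if $\int T\psi^2<c_1V/4$, the set $\{r_0<|v|\le\ell/8:T(v)<c_1V\}$ carries at least a quarter of the mass of $\psi^2$. By Markov's inequality and Lemma \ref{lem:explore},
\[
\P\Big(\int T\psi^2<c_1V/4,\ X\in\calG\Big)\le Ce^{-cV}.
\]

\textbf{Step 3: concentration.} Fix $\tau\in(0,1)$ with $(1-\tau)(\alpha+d)/2>d$. The set $J$ is $r_1$-separated, so $\sum_{y\in J}w(x-y)^{1-\tau}\le C$ for all $x$. For $t\in\R^J$, the Cauchy--Schwarz and H\"older inequalities give
\[
\int\Big(\sum_{y\in J}t_y\psi(x-y)\Big)^2dx\le C|t|^2\int\frac{\psi^2}{w^{1-\tau}}\le C|t|^2\|\psi\|^{2\tau}\|\theta\|_\Theta^{2-2\tau}.
\]
Thus $F$ is convex and $D$-Lipschitz, with $D^2=C\eps^{2\tau-2}=CV\eps^{2\tau}/n=o(V)$.

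By Talagrand's inequality, the conditional median of $F$ is at least $\E[F^2\mid\calF]^{1/2}-CD$. By \eqref{eq:split}, this is at least $c\sqrt V$ when $\int T\psi^2\ge c_1V/4$. Apply the inequality once more and use Step 2. For a constant $c_2>0$ we obtain
\begin{equation}\label{eq:fixed}
\P\big(Q_X(\theta)\le c_2V,\ X\in\calG\big)\le Ce^{-cV}+4e^{-cV/D^2}\le C\exp(-cn\eps^{-2\tau}).
\end{equation}

\textbf{Step 4: union bound.} The set $\Theta_1$ contains a $V^{-1}$-net for $\|\cdot\|_\Theta$ with at most $\exp(Cn\log V)$ elements. Since $\eps^{-2\tau}$ is a positive power of $V$, \eqref{eq:fixed} shows that $Q_X>c_2V$ on the whole net, except on a subset of $\calG$ of probability at most $e^{-n}$. On $\calG$, every $\theta'=(a',\psi')\in\Theta$ satisfies
\[
Q_X(\theta')\le2\int_{W_0}(a')^2+2|X\cap W|^2\|\psi'\|^2\le CV^2\|\theta'\|_\Theta^2 .
\]
As $Q_X^{1/2}$ is a seminorm, it follows that $Q_X^{1/2}\ge\sqrt{c_2V}-C$ on all of $\Theta_1$. We may take $c_*=\frac12\min(1,c_2)$.
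\end{proof}

\section{Lower minimax rate}\label{sec:lower}
The matching lower bound needs no condition on $\alpha$ beyond $\alpha>d$.

\begin{theorem}[Lower minimax rate]\label{thm:lower}
For $d_*\in\{1,d\}$ and $\Lambda\in\{W,\R^d\}$,
\[
\inf_{\widehat\phi}\ \sup_{(\phi,z,\P)\in\calM_{d_*}}\E\big[\|\widehat\phi-\phi\|^2\big]\ge c\,V^{-\frac{2\beta}{2\beta+d_*}},
\]
where $\widehat\phi$ ranges over all measurable functions of $X\cap W$. The bound remains true when $z\in[e^{-L},e^L]$ is fixed and known.
\end{theorem}

We use the Fano--Tsybakov method. To bound the divergences we use Wu's inequality \cite[Theorem 1.1]{Wu00}. Let $\Pi_z$ be the Poisson law of intensity $z$ on $W$, let $P$ have a positive density $F$ with respect to $\Pi_z$, and put $t(x,Y)=F(Y\cup x)/F(Y)$. Then
\begin{equation}\label{eq:wu}
\KL(P,\Pi_z)\le z\,\E_P\int_W(t\log t-t+1)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
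Let $h$, $n$ and $\eps$ be as in Section \ref{sec:upper}.

\textbf{Step 1: hypotheses.} Take $N\asymp n$ even functions $\zeta_1,\dots,\zeta_N$ with values in $[0,1]$ and disjoint supports in $\{r_0+1<|x|<r_0+2\}$. For general potentials, they are symmetrized translates of one smooth bump rescaled to width $h$. For radial potentials, they are such bumps in the variable $|x|$. In both cases $\|\zeta_k\|^2\asymp1/n$.

For $b\in\{0,1\}^N$, let $\phi_b=\delta\eps\sum_kb_k\zeta_k$. If the constant $\delta>0$ is small, then $\phi_b\in\calC_\alpha^\beta(L)$. Each $\phi_b$ is nonnegative and of finite range, so it has a Gibbs state on $\Lambda$ \cite{Der19}, and \ref{A1} and \ref{A3} hold. The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy09} provides $b=0$ and at least $2^{N/8}$ further vectors, at mutual Hamming distance at least $N/8$. The corresponding potentials are $c\delta\eps$-separated.

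\textbf{Step 2: divergences.} Let $P_b$ be the law of $X\cap W$ under $\phi_b$, so that $P_0=\Pi_z$. Given $X\setminus W$, inequality \eqref{eq:wu} applies with $t=e^{-s}$, where $s=\sum_{y\in X}\phi_b(x-y)\ge0$. Its integrand is $1-(1+s)e^{-s}\le s^2/2$. By convexity of the divergence and \ref{A3},
\[
\KL(P_b,P_0)\le\frac z2\int_W\E[s^2]\,dx\le C\delta^2\eps^2V\le C\delta^2N .
\]

\textbf{Step 3: testing.} For small $\delta$, this is at most $\frac1{16}\log2^{N/8}$. By \cite[Theorem 2.5]{Tsy09}, every estimator then has error at least $c\delta\eps/2$, with probability bounded away from zero, under one of the hypotheses.
\end{proof}

\appendix
\section{Technical proofs for the upper bound}

\subsection{Proof of the variance bound}\label{app:variance}
Write $D_xG=G(X\cup x)-G(X)$. By \eqref{eq:gnz}, whenever the terms are integrable,
\begin{equation}\label{eq:ibp}
\E[I(F)\,G(X)]=\E\int_{W_0}(F\lambda)(x,X)\,D_xG\,dx .
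\end{equation}
Let $\Phi(x,X)$ be the linear functional $\theta\mapsto u_\theta(x,X)$. Summing over an $A_X$-orthonormal basis of $\Theta$ gives
\begin{equation}\label{eq:trace}
\int_{W_0}\omega(x,X)\,\|\Phi(x,X)\|_X^2\,dx\le\dim\Theta\le Cn .
\end{equation}
For a function $q$ on $\R^d$ we write $q_x=q(\cdot-x)$. Adding a point $x\in W_0$ to $X$ multiplies $\chi$, $\omega$ and $\lambda$ by $f_x$, $g_x$ and $e^{-\phi_x}$, respectively, and it adds $\psi_x$ to $u_\theta$. We also record that
\begin{equation}\label{eq:mayer}
|1-f|+|1-g|+|1-fe^{-\phi}|+f\,|1-e^{-\phi}|\le Cw .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
Put $S=\E[\|\bfb_X\|_X^2\one_\calG]$. For fixed $V$ the integrand is bounded, by \eqref{eq:good} and \eqref{eq:damp}, so $S<\infty$.

\textbf{Step 1: comparison of the forms.} We claim that
\begin{equation}\label{eq:compare}
A_X\le CA_{X\cup x},\quad\text{and hence}\quad\|\cdot\|_{X\cup x}\le C\|\cdot\|_X,\qquad\text{for }X\in\calG,\ x\in W_0 .
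\end{equation}
Let $B=\{y\in W_0:|y-x|\le r_0\}$. Off $B$ we have $g_x\ge c$. So the part of $Q_X(\theta)$ that comes from $W_0\setminus B$ is at most $CQ_{X\cup x}(\theta)+C\|\psi\|^2$.

On $B$ we use two bounds. First, $\sup a^2\le CnV^{-1}\int_{W_0}a^2$ for $a\in\calA_n$. Second, $R_\psi^2\le R_wR_{\psi^2/w}$. By the third condition in \eqref{eq:good}, $R_w\le C\log V$, and each translate of $B$ contains at most $C\log V$ points of $X\cap W$. Hence $\int_BR_\psi^2\le C(\log V)^2\int\psi^2/w$. Altogether $\int_Bu_\theta^2\le Cn\|\theta\|_\Theta^2$, which proves \eqref{eq:compare}.

\textbf{Step 2: adding one particle.} Write $A_X(\cdot,\cdot)$ for the bilinear form of $A_X$, and let $\theta_X$ solve $A_X(\theta_X,\cdot)=\bfb_X$. Then $\bfb_X(\theta_X)=A_X(\theta_X)=\|\bfb_X\|_X^2$. Applying \eqref{eq:ibp} coordinatewise gives
\begin{equation}\label{eq:S}
S=\E\int_{W_0}(\chi\lambda)(x,X)\,\Phi(x,X)\big(\theta_{X\cup x}\one_\calG(X\cup x)-\theta_X\one_\calG(X)\big)\,dx .
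\end{equation}
The integrand vanishes unless $X\in\calG$. If $X\in\calG$ and $X\cup x\notin\calG$, then $X\notin\calG'$. By \eqref{eq:damp} and Lemma \ref{lem:void}(i), this case contributes at most
\[
C\,\E\big[\one_{\calG\setminus\calG'}\sqrt{VQ_X(\theta_X)}\big]\le C\sqrt{V\,\P(X\notin\calG')\,S}\le C\sqrt S .
\]
If $X\cup x\in\calG$, we use the identity
\[
A_{X\cup x}(\theta_{X\cup x}-\theta_X,\cdot)=D_x\bfb-(D_xA)(\theta_X,\cdot)=:\mathbf r_x .
\]
By \eqref{eq:compare} and \eqref{eq:damp}, the integrand in \eqref{eq:S} is then at most $C\sqrt\omega\,\|\Phi(x,X)\|_X\|\mathbf r_x\|_X$. With \eqref{eq:trace} we obtain
\begin{equation}\label{eq:S2}
S\le C\sqrt S+C\sqrt n\,\Big(\E\,\one_\calG\int_{W_0}\|\mathbf r_x\|_X^2\,dx\Big)^{1/2}.
\end{equation}

\textbf{Step 3: change in the normal matrix.} For $\theta,\theta'\in\Theta$, let $u=u_\theta(\cdot,X)$ and $u'=u_{\theta'}(\cdot,X)$. Then
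\[
(D_xA)(\theta,\theta')=\int_{W_0}\omega\,\big[(g_x-1)uu'+g_x(u\psi'_x+\psi_xu'+\psi_x\psi'_x)\big].
\]
Using \eqref{eq:mayer} and $\|\psi\|^2\le A_X(\theta)/V$, and the same bound for $\theta'$, we get
\[
\|(D_xA)(\theta,\cdot)\|_X^2\le C\int_{W_0}\omega\,w_x\,u^2+\frac CVA_X(\theta).
\]
The integral of the right side over $x\in W_0$ is at most $CA_X(\theta)$. Taking $\theta=\theta_X$,
\begin{equation}\label{eq:DA}
\E\,\one_\calG\int_{W_0}\|(D_xA)(\theta_X,\cdot)\|_X^2\,dx\le CS .
\end{equation}

\textbf{Step 4: change in the score.} Direct computation gives
\begin{equation}\label{eq:Db}
\begin{aligned}
D_x\bfb={}&(\chi\Phi)(x,X)-\sum_{y\in X\cap W_0}(1-f_x(y))\,(\chi\Phi)(y,X\setminus y)\\
&+\int_{W_0}(1-f_xe^{-\phi_x})(y)\,(\chi\lambda\Phi)(y,X)\,dy+\mathbf m_x,
\end{aligned}
\end{equation}
where $\mathbf m_x$ acts only on the component $\psi$:
\[
\mathbf m_x(\psi)=I(\chi f_x\psi_x)+\int_{W_0}f_x(1-e^{-\phi_x})\,\chi\lambda\,\psi_x .
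\]
We show that $\E\one_\calG\int_{W_0}\|\cdot\|_X^2\,dx\le Cn$ for each of the four terms in \eqref{eq:Db}.

For the first term this follows from \eqref{eq:damp} and \eqref{eq:trace}. For the third it follows from the same two bounds, together with \eqref{eq:mayer} and Young's convolution inequality.

For the second term, put $t_y=\|(\chi\Phi)(y,X\setminus y)\|_X$. Since $w*w\le Cw$,
\[
\int\Big(\sum_yw(y-x)\,t_y\Big)^2dx\le C\sum_{y,y'}w(y-y')\,t_yt_{y'}\le C\sum_yt_y^2\,\big(1+R_w(y,X\setminus y)\big).
\]
Multiply by $\one_\calG$ and apply \eqref{eq:gnz}. The expectation of the last sum becomes
\[
\E\int_{W_0}\one_\calG(X\cup y)\,\big(\lambda\chi^2(1+R_w)\big)(y,X)\,\|\Phi(y,X)\|_{X\cup y}^2\,dy .
\]
By \eqref{eq:damp}, \eqref{eq:compare} and \eqref{eq:trace}, this is at most $Cn$.

For the fourth term, let $\calG_0\supset\calG$ be the event defined by the first condition in \eqref{eq:good}. It depends only on $X\setminus W$. Let $q$ be a bounded deterministic function on $W_0$. Then $D_xI(\chi q)$ is given by the first three terms of \eqref{eq:Db}, with $q$ in place of $\Phi$. By \eqref{eq:gnz}, \eqref{eq:damp} and \eqref{eq:mayer},
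\[
\E\,\one_{\calG_0}|D_xI(\chi q)|\le|q(x)|+C(w*|q|)(x).
\]
Now \eqref{eq:ibp} with $G=\one_{\calG_0}I(\chi q)$ yields
\[
\E\,\one_{\calG_0}I(\chi q)^2\le C\int|q|\,\big(|q|+w*|q|\big)\le C\int q^2 .
\]
The second part of $\mathbf m_x(\psi)$ is at most $C\|\psi\|$ in absolute value on $\calG_0$. Hence $\E\one_\calG\mathbf m_x(\psi)^2\le C\|\psi\|^2$. If $(\psi_k)$ is an orthonormal basis of $\calH_n$, then $\|\mathbf m_x\|_X^2\le V^{-1}\sum_k\mathbf m_x(\psi_k)^2$. So $\E\one_\calG\|\mathbf m_x\|_X^2\le Cn/V$, and integrating over $W_0$ gives $Cn$.

\textbf{Step 5: conclusion.} Inserting \eqref{eq:DA} and Step 4 into \eqref{eq:S2} gives $S\le C\sqrt S+C\sqrt{n(n+S)}$. Since $S$ is finite, $S\le Cn$.
\end{proof}

\subsection{Proof of the exploration bound}\label{app:explore}
We use the following observation twice. Let $N\ge0$ be a bounded random variable and $G$ an event. Suppose that, for some $m>0$,
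\begin{equation}\label{eq:gronwall}
\E[Ne^{-tN};G]\ge m\,\E[e^{-tN};G]\qquad\text{for all }t\in[0,1].
\end{equation}
Integrating this differential inequality gives $\E[e^{-N};G]\le e^{-m}$. Hence $\P(N\le m/2,\ G)\le e^{-m/2}$.

\begin{proof}[Proof of Lemma \ref{lem:explore}]
For $p\in[-\ell/16,\ell/16]^d$, call the union of the balls of radius $r_1+2$ around $p$ and $p+v$ a \emph{block}. Every block lies in $W_0$. The set of $p$ whose block meets a given block has bounded volume. We can therefore choose $M\ge cV$ disjoint blocks $B_i$, with centers $p_i$.

For a configuration $Y$, put $m_i(Y)=\sup_{B_i}R_w(\cdot,Y\setminus B_i)$. Since the centers are separated,
\begin{equation}\label{eq:fields}
\sum\nolimits_im_i(Y)\le C|Y\cap W| .
\end{equation}

\textbf{Step 1: many blocks are empty.} Let $N$ be the number of blocks that contain no point of $X$, and let $N_i\le N+1$ be the same count for $X\setminus B_i$. Let $G_i$ be the event that $X\setminus B_i\in\calG$ and $m_i(X)\le C_2$. By \eqref{eq:fields}, we can choose $C_2$ so that at least $M/2$ of the $G_i$ occur whenever $X\in\calG$.

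Both $N_i$ and $G_i$ depend only on $X\setminus B_i$. So Lemma \ref{lem:void}(ii) gives, for $t\in[0,1]$,
\[
\E[e^{-tN};G_i]\le e\,\E[e^{-tN_i};G_i]\le C\,\E[e^{-tN};\ X\in\calG,\ X\cap B_i=\emptyset].
\]
Summing over $i$ yields \eqref{eq:gronwall} with $G=\{X\in\calG\}$ and $m=cV$. Thus $N\ge cV$ on $\calG$, except on an event of probability $e^{-cV}$.

\textbf{Step 2: many empty blocks hold one dummy point.} Fix $X\in\calG$ with $N\ge cV$. Independently of the others, and with probability at least $c$, each empty block contains exactly one point $y_i$ of $\Gamma$, with $|y_i-p_i|<1$. By Chernoff's bound, except with probability $Ce^{-cV}$, there are at least $cV$ such blocks and $|\Gamma|\le CV$.

By \eqref{eq:fields}, at least half of these blocks have $m_i(Z)\le C$. Let $\mathcal I$ be the set of their indices. For $i\in\mathcal I$, the point $y_i$ is isolated and $R_w(y_i,Z\setminus y_i)\le C$. Since $|v|>r_0$, no point of $Z$ lies within distance $r_0$ of $y_i+v$. Therefore $\omega(y_i+v,Z)\ge c$.

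\textbf{Step 3: many of these points are free.} Condition on $(X,\Gamma)$ as in Step 2. Let $N'$ be the number of $i\in\mathcal I$ with $y_i\in J$. Let $N'_i$ be its value after all bonds containing $y_i$ are closed, and let $k_i$ be the number of open two-point bonds containing $y_i$. Then $N_i'\le N'+1+k_i$, and $N'_i$ is independent of the bonds containing $y_i$.

By Lemma \ref{lem:free}(i), $\E e^{k_i}\le\exp(CR_w(y_i,Z\setminus y_i))\le C$. By \eqref{eq:pfree}, $\P(y_i\in J)\ge c$. Hence, for $t\in[0,1]$,
\[
\E[e^{-tN'}]\le C\,\E[e^{-tN_i'}]\le C\,\E[e^{-tN'};\ y_i\in J].
\]
Summing over $i\in\mathcal I$ gives \eqref{eq:gronwall} for $N'$, with $m=cV$. Thus $N'\ge cV$ except with probability $e^{-cV}$. Since $T(v)\ge cN'$, the lemma follows.
\end{proof}

\end{document}
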